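\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bom}{\boldsymbol\omega}
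\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\bTheta}{\boldsymbol\Theta}

\title{Random Basket Quotes: A Short Proof of the\\ Minimax Recovery Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lim and Zhang determined the minimax $W_1$ risk for recovering a compactly supported $H^\alpha$ density on $\R^d$ from $n$ random basket-call prices. With noise level $\varsigma\ge0$ and systematic error $\epsilon\ge0$, it has order
\[
 n^{-(\alpha+1)/d}+(\varsigma^2/n)^{(\alpha+1)/(2\alpha+2d+3)}
 +\epsilon^{(\alpha+1)/(\alpha+(d+3)/2)}.
\]
We give a short, self-contained proof of both bounds under the same assumptions. The upper bound iterates one bias--variance inequality in a Hilbert norm that depends on a scale. It needs no local polynomial fit, no inversion formula for prices, and no Sobolev regularity of the pricing surface. For the lower bound, we regard the noise as part of the unknown vector, so that one translation argument gives the first two terms. A Gaussian integral gives the third. The proof applies to every Sobolev radius for which the class contains two densities.
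\end{abstract}

\section{Introduction}\label{sec:intro}
When a density is observed through random linear functionals, its recovery is limited by the number of observations, by their noise, and by any bias they carry. Each limitation sets a spatial scale below which the data say little. A sharp minimax theorem must show that the largest of these scales can be resolved, even when the noise vanishes and the design is the only source of randomness.

Lim and Zhang \cite{lim2026} proved such a theorem for basket calls. Here the functionals are the prices $C_f(\bu,k)=\int(\bu\cdot\bx-k)_+f(\bx)\dd\bx$ at uniformly sampled directions $\bu$ and strikes $k$, the density $f$ lies in an $H^\alpha$ ball, and the loss is the Wasserstein distance $W_1$. Their main recovery theorem \cite[Theorem~5.1]{lim2026} is the three-term rate displayed in the abstract. We reprove it in full as Theorem~\ref{thm:main}. Their further results on the price of a single claim are not considered here.

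Two proofs of the upper bound appear in \cite{lim2026}. Both first show that $C_f$ has $\alpha+s$ derivatives in direction and strike, where $s=(d+3)/2$. Both then estimate $C_f$ by local polynomials in coordinate charts, enlarging the cells that are badly sampled. One continues with explicit inverse features and a lattice-point bound for their envelope, and the other with a smoothing operator built from charts. We replace all of these steps by working with the norms
\[
 \norm\eta_h^2=\norm{C_\eta}_{L^2}^2+h^{2(\alpha+s)}\norm\eta_{H^\alpha}^2,\qquad 0<h\le1.
\]
A short Fourier computation shows that $\norm\cdot_h$ controls both an individual price and the loss. The estimator takes a projected stochastic gradient step in this norm, halves $h$, and repeats. Because the design norm is part of $\norm\cdot_h$, the bias of a step can be read off from the definition of the inner product.

The lower bound in \cite{lim2026} has three parts: a Bayesian score inequality for exact quotes, Assouad's method for noise, and stationary phase for systematic error. We obtain the first two terms from one lemma, by viewing a noisy linear observation of the parameter as an exact linear observation of the pair (parameter, noise). For the third term we choose a perturbation with a quadratic phase, whose integrals over hyperplanes are bounded by an explicit Gaussian integral.

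No result of \cite{lim2026} is used. We rely only on basic Fourier analysis, the Riesz representation and projection theorems in Hilbert space, and the dual formula for $W_1$.

\subsection{Related Literature}
\par\noindent\textbf{Residual iteration.} Estimating the residual repeatedly from fresh samples is an idea from randomized approximation, used by Wasilkowski and Wo\'zniakowski \cite{ww2007} and sharpened by Krieg \cite{krieg2019} with geometrically growing samples. Our upper bound follows Krieg's scheme, and Lemma~\ref{lem:step} is the counterpart of \cite[Lemma~1]{krieg2019}. That lemma concerns exact values, drawn at each level from a density built from singular functions. Our version allows a prescribed design, noise, bias and a convex constraint, and needs no singular functions. Similar steps are interpreted as natural gradient descent in \cite{gruhlke2024}, and scale-dependent norms are used for multiscale interpolation in \cite{wendland2010}. A single residual correction, applied to a local polynomial fit, already appears in \cite[Proposition~5.7]{lim2026}. Rates that are uniform in the noise level for chosen point evaluations are due to \cite{devore2025}.

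\par\noindent\textbf{Tomography and kernel regression.} The first step in the proof of Lemma~\ref{lem:scale} is the classical Fourier-slice estimate \cite[Chapter~II]{natterer1986}. Its exact form for basket calls is \cite[Theorem~3.1]{lim2026}. We need only one inequality, and a cutoff in the strike makes moment corrections unnecessary. The pointwise bound in Lemma~\ref{lem:scale} has the form of the embedding condition of kernel regression \cite{fischer2020}.

\par\noindent\textbf{Lower bounds.} Bayesian bounds for random linear information appear in \cite{novak1992,pathak2024}, and translating a prior is the device behind bounds of Ziv--Zakai type \cite{ziv1969}. From \cite[Lemmas~C.4, C.5 and~D.2]{lim2026} we keep the differentiated bumps, the cosine-squared prior, the projection onto a null space, and the idea of hiding a curved wave in the systematic error. What changes is the joint treatment of exact and noisy data and the choice of the wave. The estimate for our wave is the usual dispersive bound for the free Schr\"odinger equation.

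\par\noindent\textbf{Organization.} Section~\ref{sec:model} fixes the notation. Section~\ref{sec:geometry} states the two properties of $\norm\cdot_h$ that we need. Section~\ref{sec:minimax} presents the theorem, the estimator and the ingredients of the lower bound, and Section~\ref{sec:discussion} comments on the scope of the method. Complete proofs are in the Appendix.

\section{Observation Model and Risk}\label{sec:model}
We work in the experiment of \cite[Section~5]{lim2026}. Let $d\ge2$, $0<r<R$ and $\alpha\ge0$, and put
\[
 s=\frac{d+3}2,\qquad t=\alpha+s,\qquad\text{so that}\qquad 2t+d=2\alpha+2d+3.
\]
With $\jb\bom=(1+|\bom|^2)^{1/2}$, our conventions are
\[
 \widehat\eta(\bom)=\int\ee^{-\ii\bom\cdot\bx}\eta(\bx)\dd\bx,\qquad
 \norm\eta_{H^\beta}^2=(2\pi)^{-d}\int\jb\bom^{2\beta}|\widehat\eta(\bom)|^2\dd\bom.
\]
Let $\cH$ be the separable Hilbert space of real functions in $H^\alpha(\R^d)$ that vanish outside the closed centered ball $B_r$. It embeds continuously in $L^1$, so
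\[
 \F_\alpha(L)=\Big\{f\in\cH:\ f\ge0,\ \int f\dd\bx=1,\ \norm f_{H^\alpha}\le L\Big\}
\]
is closed and convex. Denote by $L_*$ the infimum of $\norm f_{H^\alpha}$ over the probability densities in $\cH$. We do not distinguish a density from its law, and we recall that $W_1(\mu,\nu)$ is the supremum of $\int F\dd(\mu-\nu)$ over $1$-Lipschitz functions $F$ on $\R^d$.

Let $Q_0$ be the uniform probability measure on $\Z=S^{d-1}\times[-R,R]$. For $\eta\in\cH$ and $(\bu,k)\in\Z$, set
\[
 C_\eta(\bu,k)=\int(\bu\cdot\bx-k)_+\,\eta(\bx)\dd\bx.
\]
Then $|C_\eta|\le2R\norm\eta_{L^1}$, and $0\le C_f\le2R$ for a probability density $f$. The data are the pairs $(Z_i,Y_i)$, where
\begin{equation}\label{eq:model}
 Z_i\overset{\mathrm{i.i.d.}}\sim Q_0,\qquad Y_i=C_f(Z_i)+e(Z_i)+\varsigma\xi_i,\qquad i=1,\ldots,n.
\end{equation}
The systematic error $e$ is an unknown deterministic Borel function with $\sup_\Z|e|\le\epsilon$. The $\xi_i$ have mean zero and variance one, and are independent of each other and of the design. The minimax risk is
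\[
 \mathfrak R_n=\mathfrak R_n(\F_\alpha(L),\varsigma,\epsilon)
 =\inf_{\widehat\mu}\ \sup_{f\in\F_\alpha(L)}\ \sup_{|e|\le\epsilon}\E\,W_1(\widehat\mu,f),
\]
where $\widehat\mu$ ranges over measurable maps from the data to probability measures on $B_r$.

We say that a real random variable has \emph{Fisher information at most $I$} if it has an absolutely continuous density $q$ with $\int_{\{q>0\}}(q')^2/q\le I$. As in \cite{lim2026}, the lower bound for $\varsigma>0$ assumes that the $\xi_i$ have Fisher information at most some $I_\xi<\infty$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that depend only on $d,r,R,\alpha,L$ and, in lower bounds for the risk, on $I_\xi$.

\section{Geometry of the Pricing Operator at a Fixed Scale}\label{sec:geometry}
Which norm should be used to follow the error of an estimator? It should contain the $L^2(Q_0)$ pricing error, since this is what sample averages see. It should also control a single price, which governs the variance, and the loss. For $0<h\le1$, equip $\cH$ with the inner product
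\begin{equation}\label{eq:norm}
 \ip\eta{\eta'}_h=\ip{C_\eta}{C_{\eta'}}_{L^2(Q_0)}+h^{2t}\ip\eta{\eta'}_{H^\alpha}.
\end{equation}
For each fixed $h$, the norm $\norm\cdot_h$ is equivalent to the $H^\alpha$ norm.

\begin{lemma}[Prices and loss at scale $h$]\label{lem:scale}
There is $A=A(d,r,R,\alpha)$ such that, for all $0<h\le1$, all $\eta\in\cH$ and all probability densities $f,g\in\cH$,
\begin{align}
 \sup_{z\in\Z}|C_\eta(z)|^2&\le Ah^{-d}\norm\eta_h^2,\label{eq:pointwise}\\
 W_1(f,g)&\le Ah^{1-s}\norm{f-g}_h.\label{eq:loss}
\end{align}
\end{lemma}

The factor $h^{-d}$ in \eqref{eq:pointwise} plays the role of the number of parameters at scale $h$. By \eqref{eq:loss}, an error of order $h^t$ in $\norm\cdot_h$ gives a loss of order at most $h^{\alpha+1}$.

\section{Minimax Recovery at Every Noise Level}\label{sec:minimax}
What is the finest scale that the data resolve? The answer is the largest of the scales set by the sample size, the noise and the systematic error:
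\begin{equation}\label{eq:delta}
 \delta=\max\Big\{n^{-1/d},\ (\varsigma^2/n)^{1/(2t+d)},\ \epsilon^{1/t}\Big\}.
\end{equation}

\begin{theorem}[The Lim--Zhang rate]\label{thm:main}
Let $L>L_*$. For all $n\ge1$, $\varsigma\ge0$ and $\epsilon\ge0$,
\begin{equation}\label{eq:main}
 \mathfrak R_n(\F_\alpha(L),\varsigma,\epsilon)\asymp\min(1,\delta)^{\alpha+1}.
\end{equation}
The upper bound requires only that the errors be independent, centered and of unit variance. In particular, for $\varsigma\le\overline\varsigma<\infty$ and $\epsilon\le\overline\epsilon<\infty$, with constants that also depend on $\overline\varsigma$ and $\overline\epsilon$,
\begin{equation}\label{eq:three-terms}
 \mathfrak R_n(\F_\alpha(L),\varsigma,\epsilon)\asymp
 n^{-\frac{\alpha+1}d}+\Big(\frac{\varsigma^2}n\Big)^{\frac{\alpha+1}{2\alpha+2d+3}}+\epsilon^{\frac{\alpha+1}{\alpha+s}}.
\end{equation}
\end{theorem}

\begin{remark}[The range of radii]
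Statement \eqref{eq:three-terms} is \cite[Theorem~5.1]{lim2026}. It is proved there for $L>L_0$, where $L_0$ is the $H^\alpha$ norm of a particular smooth density on $B_r$. Since $L_0\ge L_*$, Theorem~\ref{thm:main} covers all these radii. For $L\le L_*$, strict convexity of the norm leaves at most one density in the class, so the threshold cannot be lowered.
\end{remark}

\subsection{Iterated Residual Correction}\label{sec:upper}
By \eqref{eq:pointwise} and the Riesz theorem, each $z\in\Z$ has a representer $K_{h,z}\in\cH$ with
\begin{equation}\label{eq:representer}
 \ip{K_{h,z}}\eta_h=C_\eta(z)\quad(\eta\in\cH),\qquad \norm{K_{h,z}}_h^2\le Ah^{-d}.
\end{equation}
Let $\Pi_h$ be the nearest-point projection onto $\F_\alpha(L)$ for $\norm\cdot_h$. Given a current guess $g$ and $m$ observations, define the corrected guess
\begin{equation}\label{eq:step}
 g^+=\Pi_h\Big[g+\frac1m\sum_{i=1}^m\big(Y_i-C_g(Z_i)\big)K_{h,Z_i}\Big].
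\end{equation}

\begin{lemma}[One correction]\label{lem:step}
Under \eqref{eq:model}, for all deterministic $f,g\in\F_\alpha(L)$ and $0<h\le1$,
\[
 \E\norm{g^+-f}_h^2\le(2Lh^t+\epsilon)^2
 +\frac A{mh^d}\Big(2\norm{C_{g-f}}_{L^2(Q_0)}^2+2\epsilon^2+\varsigma^2\Big).
\]
\end{lemma}

The error of the guess enters only through the variance term, so a block of order $h^{-d}$ observations damps it by any prescribed constant factor. This allows us to halve the scale at each step. Put
\begin{equation}\label{eq:schedule}
\begin{gathered}
 h_j=2^{-j},\qquad \Lambda=(2L+1)^2+4R^2+1,\\
 m_j=\Big\lceil Ah_j^{-d}\big(2^{2t+1}\Lambda+2+\varsigma^2h_j^{-2t}\big)\Big\rceil.
\end{gathered}
\end{equation}
Let $J$ be the largest $j\ge1$ with $m_1+\cdots+m_j\le n$ and $h_j^t\ge\epsilon$, and let $J=0$ if there is none. Start from any fixed $g_0\in\F_\alpha(L)$. For $j=1,\ldots,J$, obtain $g_j$ from $g_{j-1}$ by \eqref{eq:step}, using $h=h_j$ and the next $m_j$ observations. The estimator is the probability density $g_J$.

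\subsection{Lower Bounds from Indistinguishable Shifts}\label{sec:lower}
All our alternatives are obtained by adding a Laplacian to a fixed density. Let $D=[-a,a]^d$ with $a=r/(2\sqrt d)$, and let $\ell=\lceil\alpha\rceil$. For $0<h\le1$, call a smooth real function $w$ \emph{$h$-admissible} if it is supported in $D$ and
\[
 \norm{\partial^\beta w}_\infty\le h^{-|\beta|}\qquad\text{for all }|\beta|\le\ell+2.
\]
Such a function is $(\sqrt d/h)$-Lipschitz, so it can also serve as a test function for $W_1$. Write $\cR w(\bu,k)=\int_{\bu^\perp}w(k\bu+\by)\dd\by$ for its Radon transform.

\begin{lemma}[Laplacian perturbations]\label{lem:perturb}
Let $L>L_*$. There are $f_0\in\F_\alpha(L)$ and $b>0$ such that, for every $0<h\le1$ and every $h$-admissible $w$,
\[
 f_w:=f_0+bh^{\alpha+2}\Delta w\in\F_\alpha(L),\qquad
 C_{f_w}=C_{f_0}+bh^{\alpha+2}\cR w.
\]
\end{lemma}

Taking $w$ to be a sum of $M\asymp h^{-d}$ bumps with unknown coefficients produces a finite-dimensional linear model. The next lemma bounds the number of coefficients that can be learned in such a model, both by the number of observations and by the total signal-to-noise ratio.

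\begin{lemma}[Linear observations with or without noise]\label{lem:shift}
Let $\Theta_1,\ldots,\Theta_M,\xi_1,\ldots,\xi_n$ be independent, each with Fisher information at most $I$. For every $T\in\R^{n\times M}$, $\varsigma\ge0$ and Borel map $\widehat\btheta:\R^n\to\R^M$,
\[
 \E\sum_{j=1}^M\big|\widehat\theta_j(T\bTheta+\varsigma\bxi)-\Theta_j\big|
 \ge\frac1{4\sqrt I}\Big(M-\min\Big\{n,\ \varsigma^{-2}\sum_{i,j}T_{ij}^2\Big\}\Big).
\]
For $\varsigma=0$, the second entry of the minimum is read as $+\infty$.
\end{lemma}

This yields the first two terms of \eqref{eq:three-terms}. For the third, we need a perturbation that changes every price by at most $\epsilon$, so that a systematic error can cancel it.

\begin{lemma}[A wave with quadratic phase]\label{lem:chirp}
For all sufficiently small $h>0$ there is an $h$-admissible $w$ with
\[
 \norm{\nabla w}_{L^2}^2\gtrsim h^{-2},\qquad \sup_\Z|\cR w|\lesssim h^{(d-1)/2}.
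\]
\end{lemma}

\section{Conclusion and Open Problems}\label{sec:discussion}
The upper bound depends on the geometry of basket calls only through the two inequalities of Lemma~\ref{lem:scale}. Its probabilistic content is the formula for the variance of an average. No event describing how well the sample covers $\Z$ is needed, which explains the absence of logarithmic factors and of tail conditions.

\par\medskip\noindent\textbf{Unknown designs.} The inner product \eqref{eq:norm} uses the sampling law, which is known in Theorem~\ref{thm:main}. The local polynomial method of \cite[Corollary~5.8]{lim2026} also handles an unknown law that dominates a multiple of $Q_0$. We have not recovered that extension by the present method.

\par\medskip\noindent\textbf{Laws without densities.} The bias bound in Lemma~\ref{lem:step} uses that the class is bounded in $H^\alpha$. Our argument therefore does not address the gap left in \cite[Theorem~5.10]{lim2026} for exact quotes from arbitrary laws.

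\appendix

\section{Proofs for Section~\ref{sec:geometry}}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Fix a real $\chi\in C_c^\infty(-R,R)$ equal to one on $[-r,r]$. The constants in this proof do not involve $L$.

\emph{A Fourier bound.} Every $\psi\in C_c^\infty(\R)$ satisfies $\psi(y)=\int\psi''(k)(y-k)_+\dd k$. Apply this to $\psi(y)=\chi(y)\ee^{-\ii\tau y}$ at $y=\bu\cdot\bx$, and integrate against $\eta$:
\[
 \widehat\eta(\tau\bu)=\int_{-R}^R\big(\chi''(k)-2\ii\tau\chi'(k)-\tau^2\chi(k)\big)\,C_\eta(\bu,k)\,\ee^{-\ii\tau k}\dd k.
\]
Thus $\jb\tau^{-2}|\widehat\eta(\tau\bu)|$ is at most the sum of the moduli of the Fourier transforms of $\chi^{(j)}C_\eta(\bu,\cdot)$, $j=0,1,2$, at $\tau$. By Plancherel's theorem,
\[
 \int_\R\jb\tau^{-4}|\widehat\eta(\tau\bu)|^2\dd\tau\lesssim\int_{-R}^RC_\eta(\bu,k)^2\dd k.
\]
Average over $\bu$. Since $|\tau|^{d-1}\jb\tau^{-2s}\le\jb\tau^{-4}$, polar coordinates give $\norm\eta_{H^{-s}}\lesssim\norm{C_\eta}_{L^2(Q_0)}$. Squaring and adding $h^{2t}\norm\eta_{H^\alpha}^2$, we obtain
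\begin{equation}\label{eq:weight}
 \int|\widehat\eta|^2\varrho_h\dd\bom\lesssim\norm\eta_h^2,\qquad
 \varrho_h(\bom)=\jb\bom^{-2s}\big(1+(h\jb\bom)^{2t}\big).
\end{equation}

\emph{A single price.} Fix $(\bu,k)\in\Z$. The weight $\varrho_h$ is radial, so we may use orthonormal coordinates in which $\bu$ is the first basis vector. Then $C_\eta(\bu,k)=\int\phi\eta\dd\bx$, where
\[
 \phi(\bx)=(x_1-k)_+\,\chi(x_1)\chi(x_2)\cdots\chi(x_d).
\]
The function $\chi(y)(y-k)_+$ and its second distributional derivative are finite measures, with total variations bounded uniformly in $|k|\le R$. Writing $\bom=(\tau,\bom')$, we therefore have $|\widehat\phi(\bom)|\lesssim\jb\tau^{-2}|\Phi(\bom')|$ for the fixed Schwartz function $\Phi=\widehat\chi\otimes\cdots\otimes\widehat\chi$. Since $|\tau|\le\jb\bom\le\jb\tau\jb{\bom'}$ and $2s-4=d-1$, integration in $\bom'$ gives
\[
 \int\frac{|\widehat\phi|^2}{\varrho_h}\dd\bom
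 \lesssim\int_\R\frac{\jb\tau^{d-1}}{1+|h\tau|^{2t}}\dd\tau
 \le h^{-d}\int_\R\frac{\jb v^{d-1}}{1+|v|^{2t}}\dd v.
\]
The last integral is finite because $2t>d$. Parseval's identity, Cauchy--Schwarz and \eqref{eq:weight} now prove \eqref{eq:pointwise}.

\emph{The loss.} Let $F$ be $1$-Lipschitz with $F(0)=0$. The function $F(\bx)\chi(x_1)\cdots\chi(x_d)$ agrees with $F$ on $B_r$, and its $H^1$ norm is bounded independently of $F$. Hence $W_1(f,g)\lesssim\norm{f-g}_{H^{-1}}$. The inequality $y^{2s-2}\le1+y^{2t}$ at $y=h\jb\bom$ reads $\jb\bom^{-2}\le h^{2-2s}\varrho_h(\bom)$. Together with \eqref{eq:weight} for $\eta=f-g$, this proves \eqref{eq:loss}.
\end{proof}

\section{Proofs for Section~\ref{sec:minimax}}

\subsection{The Upper Bound}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
The map $z\mapsto K_{h,z}$ is continuous, because
\[
 |C_\eta(\bu,k)-C_\eta(\bu',k')|\le\big(r|\bu-\bu'|+|k-k'|\big)\norm\eta_{L^1}.
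\]
The projection $\Pi_h$ is $1$-Lipschitz, so $g^+$ is a continuous function of $g$ and the data.

The vectors $X_i=(Y_i-C_g(Z_i))K_{h,Z_i}$ are independent. By \eqref{eq:representer}, they satisfy
\[
 \E\norm{X_i}_h^2\le Ah^{-d}\big(\norm{e-C_{g-f}}_{L^2(Q_0)}^2+\varsigma^2\big),\qquad
 \ip{\E X_i}\eta_h=\ip{e-C_{g-f}}{C_\eta}_{L^2(Q_0)}
\]
for every $\eta\in\cH$. Add $\ip{g-f}\eta_h$ to the second identity. By \eqref{eq:norm}, the terms containing $C_{g-f}$ cancel:
\[
 \ip{g-f+\E X_i}\eta_h=h^{2t}\ip{g-f}\eta_{H^\alpha}+\ip e{C_\eta}_{L^2(Q_0)}
 \le(2Lh^t+\epsilon)\norm\eta_h.
\]
Thus the $X_i$ have a common mean, and $\norm{g-f+\E X_1}_h\le2Lh^t+\epsilon$. Since $\Pi_hf=f$,
\[
 \E\norm{g^+-f}_h^2\le\E\Big\|g-f+\frac1m\sum_{i=1}^mX_i\Big\|_h^2
 \le\norm{g-f+\E X_1}_h^2+\frac1{m^2}\sum_{i=1}^m\E\norm{X_i}_h^2.
\]
The lemma follows from $\norm{e-C_{g-f}}_{L^2(Q_0)}^2\le2\epsilon^2+2\norm{C_{g-f}}_{L^2(Q_0)}^2$.
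\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:main}]
The estimator $g_J$ is a continuous function of the data, hence measurable. We show by induction that
\begin{equation}\label{eq:induction}
 \E\norm{g_j-f}_{h_j}^2\le\Lambda h_j^{2t},\qquad0\le j\le J.
\end{equation}
For $j=0$, the left side is at most $4R^2+4L^2\le\Lambda$. For $1\le j\le J$, we have $\epsilon\le h_j^t$, and the previous case gives $\E\norm{C_{g_{j-1}-f}}_{L^2(Q_0)}^2\le2^{2t}\Lambda h_j^{2t}$. Apply Lemma~\ref{lem:step} conditionally on the first $j-1$ blocks. By \eqref{eq:schedule},
\[
 \E\norm{g_j-f}_{h_j}^2
 \le\Big[(2L+1)^2+\frac A{m_jh_j^d}\big(2^{2t+1}\Lambda+2+\varsigma^2h_j^{-2t}\big)\Big]h_j^{2t}
 \le\Lambda h_j^{2t}.
\]
This proves \eqref{eq:induction}, and \eqref{eq:loss} yields $\E W_1(g_J,f)\le A\sqrt\Lambda\,h_J^{\alpha+1}$.

It remains to bound $h_J$. Put $h=h_{J+1}$. By the definition of $J$, either $h^t<\epsilon\le\delta^t$, or summing geometric series gives
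\[
 1<\frac1n\sum_{j=1}^{J+1}m_j\lesssim\frac{h^{-d}+\varsigma^2h^{-2t-d}}n
 \le\Big(\frac\delta h\Big)^d+\Big(\frac\delta h\Big)^{2t+d}.
\]
In both cases $h_J=2h\lesssim\delta$. Since also $h_J\le1$, the upper bound follows.
\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of Lemma~\ref{lem:perturb}]
Take a probability density in $\cH$ of norm less than $L$. Mix it, with a small weight, with a smooth density that is supported in $B_r$ and positive on $D$. The result is a density $f_0$ with $\norm{f_0}_{H^\alpha}<L$ that is bounded away from zero on $D$.

For $h$-admissible $w$, the function $\eta=h^{\alpha+2}\Delta w$ is supported in $D$, has integral zero, and satisfies $|\eta|\le d$. Moreover, $\jb\bom^{2\alpha}\le h^{-2\alpha}\jb{h\bom}^{2\ell}$ gives
\[
 \norm\eta_{H^\alpha}^2\lesssim\sum_{|\beta|\le\ell}h^{2|\beta|+4}\norm{\partial^\beta\Delta w}_{L^2}^2\lesssim1.
\]
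Hence $f_0+b\eta\in\F_\alpha(L)$ for some $b>0$ independent of $h$ and $w$.

To compute prices, use orthonormal coordinates with $x_1=\bu\cdot\bx$. The terms $\partial_j^2w$ with $j\ge2$ integrate to zero against $(x_1-k)_+$. Two integrations by parts give $\int(x_1-k)_+\partial_1^2w\dd x_1=w(k,x_2,\ldots,x_d)$. Thus $C_{\Delta w}=\cR w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Let $p$ be the density of $X=(\bTheta,\bxi)\in\R^{M+n}$. The observation is $GX$ for the matrix $G=(T\ \ \varsigma\,\mathrm{Id}_n)$.

\emph{Short translations overlap.} If $q$ is the density of one coordinate, then $\norm{\sqrt{q(\cdot+v)}-\sqrt q}_{L^2}^2\le Iv^2/4$. Indeed, apply $\norm{\psi(\cdot+v)-\psi}_{L^2}\le|v|\norm{\psi'}_{L^2}$ to $\psi=\sqrt{q+\lambda}$ and let $\lambda\downarrow0$. Equivalently, $\int\sqrt{q(\cdot+v)\,q}\ge1-Iv^2/8$. These integrals multiply over the coordinates. For $|\bv|^2\le1/I$, the translate $p_{\bv}=p(\cdot+\bv)$ therefore satisfies $\int\sqrt{pp_{\bv}}\ge7/8$, that is, $\norm{\sqrt p-\sqrt{p_{\bv}}}_{L^2}\le1/2$. By Cauchy--Schwarz,
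\[
 \int\min(p,p_{\bv})=1-\frac12\int|p-p_{\bv}|\ge1-\norm{\sqrt p-\sqrt{p_{\bv}}}_{L^2}\ge\frac12.
\]

\emph{Translations that the data do not see.} Let $P$ be the orthogonal projection onto $\ker G$, and let $\be_j$ be the standard basis of $\R^{M+n}$. For $j\le M$, take $\bv=P\be_j/\sqrt I$, so that $|\bv|^2\le1/I$ and $v_j=P_{jj}/\sqrt I$. Since $G\bv=0$, a change of variables and the triangle inequality give
\begin{align*}
 2\,\E|\widehat\theta_j(GX)-X_j|
 &=\int|\widehat\theta_j(G\bx)-x_j|\,p(\bx)\dd\bx+\int|\widehat\theta_j(G\bx)-x_j-v_j|\,p_{\bv}(\bx)\dd\bx\\
 &\ge v_j\int\min(p,p_{\bv})\ge\frac{P_{jj}}{2\sqrt I}.
\end{align*}
It remains to sum over $j\le M$. The number $1-P_{jj}$ is the squared distance from $\be_j$ to $\ker G$. Over all $M+n$ indices these numbers add up to $\operatorname{rank}G\le n$. If $\varsigma>0$ and $j\le M$, the vector $\be_j-\varsigma^{-1}\sum_iT_{ij}\be_{M+i}$ lies in $\ker G$, so $1-P_{jj}\le\varsigma^{-2}\sum_iT_{ij}^2$. Hence $\sum_{j\le M}P_{jj}\ge M-\min\{n,\varsigma^{-2}\sum_{i,j}T_{ij}^2\}$.
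\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chirp}]
Fix a nonzero smooth real function $\varphi$ supported in $D$, put $\varphi_1(\bx)=\varphi(\bx)\ee^{-|\bx|^2}$ and $\lambda=1-\ii/h$, and let
\[
 w(\bx)=\varphi_1(\bx)\cos(|\bx|^2/h)=\operatorname{Re}\big[\varphi(\bx)\ee^{-\lambda|\bx|^2}\big].
\]
By Leibniz's rule, after multiplying $\varphi$ by a small constant, $w$ is $h$-admissible for all $0<h\le1$. Since $h\nabla w=-2\bx\,\varphi_1\sin(|\bx|^2/h)+O(h)$ on $D$,
\[
 h^2\norm{\nabla w}_{L^2}^2=2\int|\bx|^2\varphi_1^2\,\big(1-\cos(2|\bx|^2/h)\big)\dd\bx+O(h).
\]
As $h\downarrow0$, this tends to $2\int|\bx|^2\varphi_1^2\dd\bx>0$, by the Riemann--Lebesgue lemma in the variable $|\bx|^2$.

For $\bom\in\R^d$, let $\bom'$ be its component orthogonal to $\bu$. The Gaussian integral
\[
 \int_{\bu^\perp}\ee^{\ii\bom\cdot(k\bu+\by)-\lambda|k\bu+\by|^2}\dd\by
 =\Big(\frac\pi\lambda\Big)^{\frac{d-1}2}\exp\Big(\ii k\,\bom\cdot\bu-\lambda k^2-\frac{|\bom'|^2}{4\lambda}\Big)
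\]
has modulus at most $(\pi h)^{(d-1)/2}$, because $\lambda$ and $1/\lambda$ have positive real parts and $|\lambda|\ge1/h$. Insert $\varphi(\bx)=(2\pi)^{-d}\int\widehat\varphi(\bom)\ee^{\ii\bom\cdot\bx}\dd\bom$ in the definition of $\cR w$. Fubini's theorem gives $|\cR w|\le(2\pi)^{-d}\norm{\widehat\varphi}_{L^1}(\pi h)^{(d-1)/2}$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
Let $h=\gamma\min(1,\delta)$, where $0<\gamma\le\min(1,a)$ is a sufficiently small constant independent of $n,\varsigma,\epsilon$. We show that every estimator $\widehat\mu$ has worst-case risk $\gtrsim h^{\alpha+1}$.

\emph{Case 1: $\delta$ equals one of the first two entries in \eqref{eq:delta}.} Take $e=0$. If $\varsigma=0$, the $\xi_i$ do not enter the data, and we may take them to be standard Gaussian, with $I_\xi=1$.

Fix a nonzero real $\zeta\in C_c^\infty((0,1)^d)$ with $\norm{\partial^\beta\zeta}_\infty\le1$ for $|\beta|\le\ell+2$. Place $M\ge(a/h)^d$ disjoint cubes $\bx_j+(0,h)^d$ in $D$, and put $w_j(\bx)=\zeta((\bx-\bx_j)/h)$. For $\btheta\in[-1,1]^M$, the function $\sum_j\theta_jw_j$ is $h$-admissible. Let $f_{\btheta}$ be the corresponding density from Lemma~\ref{lem:perturb}. Integration by parts gives
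\[
 \int w_j(f_0-f_{\btheta})\dd\bx=\kappa\theta_j,\qquad\kappa=bh^{\alpha+d}\norm{\nabla\zeta}_{L^2}^2.
\]
Accordingly, define $\widehat\theta_j=\kappa^{-1}(\int w_jf_0\dd\bx-\int w_j\dd\widehat\mu)$. Testing $f_{\btheta}-\widehat\mu$ against the $(\sqrt d/h)$-Lipschitz function $\sum_j\operatorname{sgn}(\widehat\theta_j-\theta_j)w_j$ shows that
\begin{equation}\label{eq:decode}
 W_1(\widehat\mu,f_{\btheta})\gtrsim h^{\alpha+d+1}\sum_{j=1}^M|\widehat\theta_j-\theta_j|.
\end{equation}

Under $f_{\btheta}$, the observations satisfy
\[
 Y_i-C_{f_0}(Z_i)=(T\btheta)_i+\varsigma\xi_i,\qquad T_{ij}=bh^{\alpha+2}\cR w_j(Z_i).
\]
We have $|\cR w_j|\lesssim h^{d-1}$, and $\cR w_j(\bu,k)$ vanishes unless $|k-\bu\cdot\bx_j|\le\sqrt d\,h$. This event has $Q_0$-probability at most $\sqrt d\,h/R$. Hence
\[
 \E T_{ij}^2\lesssim h^{2(\alpha+2)+2(d-1)+1}=h^{2t+d}.
\]
Draw the coordinates of $\bTheta$ independently of each other, of the design and of the noise, from the density $\cos^2(\pi\theta/2)$ on $[-1,1]$. Its Fisher information is $\pi^2$. Apply Lemma~\ref{lem:shift} conditionally on the design, with $I=\max(\pi^2,I_\xi)$. The expectation of a minimum is at most the minimum of the expectations, so for a constant $A'$ independent of $\gamma$,
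\[
 \E\sum_{j=1}^M|\widehat\theta_j-\Theta_j|
 \ge\frac M{4\sqrt I}\Big(1-A'\min\Big\{nh^d,\ \frac{nh^{2t+d}}{\varsigma^2}\Big\}\Big).
\]
Since $h\le\gamma\delta$, the minimum is at most $\gamma^d$ in the present case. For small $\gamma$, the right side is thus at least $M/(8\sqrt I)$. By \eqref{eq:decode}, the risk averaged over the prior is $\gtrsim h^{\alpha+d+1}M\gtrsim h^{\alpha+1}$, and the worst-case risk is no smaller.

\emph{Case 2: $\delta=\epsilon^{1/t}$.} Take $w$ from Lemma~\ref{lem:chirp}, the densities $f_{\pm w}$ from Lemma~\ref{lem:perturb}, and the systematic errors $e_\pm=C_{f_0}-C_{f_{\pm w}}$. Then
\[
 \sup_\Z|e_\pm|\lesssim h^{\alpha+2+(d-1)/2}=h^t\le\gamma^t\epsilon,
\]
so $|e_\pm|\le\epsilon$ for small $\gamma$. The pairs $(f_w,e_+)$ and $(f_{-w},e_-)$ generate identical data. By the triangle inequality, the risk of $\widehat\mu$ under one of them is at least
\[
 \frac12W_1(f_w,f_{-w})\ge\frac h{2\sqrt d}\int w\,(f_{-w}-f_w)\dd\bx
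 =\frac b{\sqrt d}\,h^{\alpha+3}\norm{\nabla w}_{L^2}^2\gtrsim h^{\alpha+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:three-terms}]
The largest of the three summands in \eqref{eq:three-terms} is $\delta^{\alpha+1}$. If $\varsigma\le\overline\varsigma$ and $\epsilon\le\overline\epsilon$, then $\delta\le\overline\delta:=\max\{1,\overline\varsigma^{\,2/(2t+d)},\overline\epsilon^{\,1/t}\}$. Hence $\delta/\overline\delta\le\min(1,\delta)\le\delta$, and \eqref{eq:three-terms} follows from \eqref{eq:main}.
\end{proof}

\end{document}
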